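\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}

\title{Convergence Rates of Empirical Bayes Posteriors\\ with Arbitrarily Many Hyperparameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
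\maketitle

\begin{abstract}
Empirical Bayes is often run with as many hyperparameters as parameters, a regime that the general theory of its convergence rates does not reach. We prove that the number of hyperparameters is irrelevant for priors that are symmetric under sign changes of the coefficients in a dictionary. The basis is an Occam inequality with optimal constants: in Gaussian regression, the marginal likelihood maximized over \emph{all} such priors lies between two best subset criteria, with penalties $1$ and $2\log 2$ per variable. It follows that, for any $p$ features and any family of symmetric priors, the empirical Bayes posterior attains the oracle prior mass bound once the noise variance is inflated by $a\log p$ with $a>2$. This is false for $a<2$. A second theorem keeps the true likelihood, which need not be Gaussian, and uses an explicit weight that need not be summable. As applications, we obtain the rate $s\log(ep/s)$ for weighted sparse Bayesian learning with an arbitrary design, an oracle inequality for every stationary point of its unweighted version with inflated variance, and near minimax rates for Gaussian process regression and classification with the kernel optimized over all stationary kernels.
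\end{abstract}

\section{Introduction}

Let $Y$ be an observation with likelihood $p(Y|\theta)$, and let $\{\Pi_\lambda:\lambda\in\Lambda\}$ be a family of priors. Empirical Bayes chooses
\begin{equation}
\wh\lambda=\argmax_{\lambda\in\Lambda}\log\left[w(\lambda)\int p(Y|\theta)\,d\Pi_\lambda(\theta)\right] \label{eq:eb}
\end{equation}
and reports the posterior $\Pi_{\wh\lambda}(\cdot|Y)$. The weight $w\equiv1$ gives the maximum marginal likelihood estimator (MMLE). The data are used twice, and the usual defense is that the marginal likelihood contains an Occam's razor \cite{mackay}. Practice relies heavily on this belief. Sparse Bayesian learning \cite{tipping} fits a separate prior variance to each of $p\gg n$ regression coefficients, and Gaussian process methods fit the spectral measure of the kernel \cite{wilson}. General frequentist theory does not cover such procedures. It either pays for the size of $\Lambda$ or, as in the prior decomposition of Zhang and Gao \cite{zg}, lets $\lambda$ act only on the mixing weights of a fixed list of components.

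This paper gives convergence rates with no restriction on the size of $\Lambda$ and no regularity of the map $\lambda\mapsto\Pi_\lambda$. The assumption that takes their place is symmetry. Consider $Y\sim N(\theta,I_n)$ with $\theta=X\beta$, and call a prior symmetric if the law of $\beta\in\R^p$ is invariant under sign changes of its coordinates. Centered Gaussian, Laplace, horseshoe, spike-and-slab and sieve priors are symmetric for all values of their hyperparameters. Our first result is that, for every $X$, every $y$ and every symmetric $\Pi$,
\begin{equation}
-2\log\int e^{-\|y-X\beta\|^2/2}\,d\Pi(\beta)\ \ge\ \min_{\beta}\left\{\|y-X\beta\|^2+\|\beta\|_0\right\}. \label{eq:intro}
\end{equation}
However closely the prior is tuned to the data, the marginal likelihood keeps half of the AIC penalty.

Selection among $p$ variables needs the penalty $2\log p$ \cite{fg}, and the penalty in \eqref{eq:intro} scales with the noise variance used in the likelihood. We prove that inflating this variance by $a\log p$, $a>2$, is the only correction required. The unweighted empirical Bayes posterior then satisfies an oracle inequality for every design and every family of symmetric priors. No test, sieve or covering of $\Lambda$ has to be constructed. The threshold $a=2$ is exact, and the uncorrected MMLE can have risk of order $p$ when the signal is zero.

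Our second main theorem treats \eqref{eq:eb} itself, with the true likelihood. We replace the subspace components of \cite{zg} by sub-Gaussian components, which may have full support and may depend on $\lambda$ in any way. The condition on $w$ is imposed on one $\lambda$ at a time. For a Gaussian prior with covariance $K$, it asks that $\log(1/w)$ be a logarithmic multiple of the degrees of freedom $\tr K(I+K)^{-1}$. The theorem applies to Gaussian and logistic regression, and to continuous dictionaries such as the set of all sinusoids.

All applications concern prediction loss at fixed design points, with known variance in the Gaussian case. The fast rates are for near-global optimizers. For arbitrary stationary points we prove a slower bound of Lasso type.

\paragraph{Connection to the literature.}
The closest general results are \cite{donnet,rs,zg}. Donnet et al.\ \cite{donnet} and Rousseau and Szab\'o \cite{rs} cover the hyperparameter set by small balls and transport one prior to another within each ball. The logarithm of the number of balls must be small compared with the squared rate. Zhang and Gao \cite{zg} identify \eqref{eq:eb} with a variational posterior when $\Lambda$ is countable and $w$ is summable, and they use prior decomposition for continuous $\Lambda$. We take both the variational viewpoint and the idea of decomposing the prior from their paper. These three works allow likelihoods that ours does not. The nonparametric MLE for normal means \cite{jz} has an infinite-dimensional hyperparameter, but its analysis rests on the small entropy of Gaussian mixtures. For a \emph{fixed} prior, tempering is known to make prior mass sufficient for contraction \cite{tzhang,bpy}.

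For sparse Bayesian learning, Wipf and Rao \cite{wr} related the global optimum to the sparsest solution in the noiseless limit. Further links with sparse penalties and stepwise regression appear in \cite{wrn,ament}. Yee and Atchad\'e \cite{yee} obtained the rate $s\log p$ for a thresholded version under orthogonal designs. They singled out non-orthogonal designs as an open problem, and suggested extensions to generalized linear models and non-Gaussian priors. Xiao and Slock \cite{xiao} recently gave a large-system analysis for i.i.d.\ Gaussian designs. George and Foster \cite{gf} calibrated one parametric family of priors to subset selection criteria. We are not aware of an earlier inequality like \eqref{eq:intro}, or of a contraction theorem that holds uniformly over all data-dependent symmetric priors.

\paragraph{Paper organization.}
Section \ref{sec:pre} collects definitions and known identities. Section \ref{sec:occam} proves \eqref{eq:intro} and derives rates for unweighted procedures. Section \ref{sec:gen} contains the theorem for the true likelihood and its applications. The remaining proofs are in Section \ref{sec:pf}.

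\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $\|\beta\|_0$ for the number of nonzero entries of $\beta$, $X_j$ for the $j$th column of $X$, and $\pr_V$ for the orthogonal projection onto $V$. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$, and $Qh=\int h\,dQ$. The data have law $P_{\theta^*}$, with expectation $\E^*$. The symbol $\E$ refers to auxiliary randomness. We set $0\log(1/0)=0$. Unless stated otherwise, $C$ is an absolute constant that may change from line to line. An argmax or argmin over $\Lambda$ means any measurable choice whose objective is within $1$ of the optimal value.

\section{Preliminaries on Symmetric Priors}\label{sec:pre}

A \emph{dictionary} is a nonempty set $\cD\subset\R^n$ that is closed under multiplication by scalars. The dictionary of a matrix $X\in\R^{n\times p}$ consists of the multiples of its columns. Let $\cV$ be the collection of subspaces spanned by elements of $\cD$, including $\{0\}$. Define
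$$\cK=\Big\{\sum_{j=1}^mv_jv_j^T:\ m\ge1,\ v_j\in\cD\Big\},\qquad \df(K)=\tr K(I+K)^{-1}.$$

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs. The class $\cP$ of \emph{symmetric priors} is the smallest class of probability measures on $\R^n$ that contains the law of $\sum_{j\le m}\varepsilon_jv_j$ for all $v_1,\dots,v_m\in\cD$ and is closed under mixtures and weak limits. Conditioning on the magnitudes $|\beta_j|$ shows that $\cP$ contains the law of every convergent series $\sum_j\beta_jv_j$ with sign-invariant coefficients. The magnitudes may be dependent and need no moments. In particular, $N(0,K)\in\cP$ for all $K\in\cK$.

We use the Gibbs variational principle,
\begin{equation}
Qh-D(Q\|\Pi)\le\log\int e^h\,d\Pi. \label{eq:gibbs}
\end{equation}
For continuous $h$, the right side is the supremum of the left side over compactly supported $Q$. For $\tau>0$, put
$$F_\tau(y,\Pi)=-2\tau\log\int e^{-\|y-\theta\|^2/(2\tau)}d\Pi(\theta),\qquad \cE_\tau(y;Q,\Pi)=Q\|y-\theta\|^2+2\tau D(Q\|\Pi).$$
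Then $F_\tau(y,\Pi)=\min_Q\cE_\tau(y;Q,\Pi)$, and the minimizer is the posterior for the observation $y$ with noise variance $\tau$. At $y=\theta^*$, the functional $F_\tau$ measures prior mass: for every $\epsilon>0$,
\begin{equation}
F_\tau(\theta^*,\Pi)\le\epsilon^2-2\tau\log\Pi\left(\|\theta-\theta^*\|\le\epsilon\right). \label{eq:pm}
\end{equation}
For Gaussian priors,
\begin{equation}
F_\tau\big(y,N(0,\tau K)\big)=y^T(I+K)^{-1}y+\tau\log\det(I+K). \label{eq:gauss}
\end{equation}
If $K=\sum_jv_jv_j^T$, the ridge regression formula and Hadamard's inequality give
\begin{equation}
y^T(I+K)^{-1}y=\min_u\Big\{\Big\|y-\sum_ju_jv_j\Big\|^2+\|u\|^2\Big\},\quad \log\det(I+K)\le\sum_j\log(1+\|v_j\|^2). \label{eq:ridge}
\end{equation}

We also need the fact that a ridge smoother is an average of projections. This is a known property of determinantal point processes; see \cite{dkm}. A proof is included in Section \ref{sec:pf}.

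\begin{lemma}\label{lem:dpp}
Let $A$ have columns $v_1,\dots,v_m\in\R^n$, and let $H=AA^T$. Draw $T\subset\{1,\dots,m\}$ with probability $\det(A_T^TA_T)/\det(I+H)$, where the empty determinant is $1$. Let $W$ be the span of $\{v_j:j\in T\}$. Then $\E\pr_W=H(I+H)^{-1}$, and hence $\E\dim W=\df(H)$.
\end{lemma}

\section{Empirical Bayes and Subset Selection}\label{sec:occam}

\subsection{An Occam Inequality}

The best subset criterion with penalty $t$ is
$$\Sub_t(y)=\inf_{V\in\cV}\left\{\|y-\pr_Vy\|^2+t\dim V\right\}.$$

\begin{thm}\label{thm:occam}
For every dictionary, every $y\in\R^n$ and every $\tau>0$,
$$\Sub_\tau(y)\ \le\ \inf_{\Pi\in\cP}F_\tau(y,\Pi)\ \le\ \Sub_{(2\log2)\tau}(y).$$
Neither of the constants $1$ and $2\log 2$ can be improved.
\end{thm}

\begin{proof}
By scaling, assume $\tau=1$. We begin with a scalar inequality. For $a\ge0$, $\eta=\min(a^2,1)$ and all $z\in\R$,
\begin{equation}
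\tfrac12e^{-(z-a)^2/2}+\tfrac12e^{-(z+a)^2/2}\le(1-\eta)e^{-z^2/2}+\eta e^{-1/2}. \label{eq:scalar}
\end{equation}
The left side equals $e^{-(z^2+a^2)/2}\cosh(az)$. If $a\le1$, the bound $\cosh x\le e^{x^2/2}$ shows that it is at most $\exp(-(1-\eta)z^2/2-\eta/2)$, and convexity of the exponential gives \eqref{eq:scalar}. If $a>1$, then $|z\pm a|\ge|z/a\pm1|$, so the claim follows from the case $a=1$ at the point $z/a$.

For $V\in\cV$, define
$$\varphi_V(y)=\exp\left(-\tfrac12\|y-\pr_Vy\|^2-\tfrac12\dim V\right).$$
Let $v\in\cD$, $V'=V+\R v$, $a=\|v-\pr_Vv\|$ and $\eta=\min(a^2,1)$. We claim that
\begin{equation}
\tfrac12\varphi_V(y-v)+\tfrac12\varphi_V(y+v)\le(1-\eta)\varphi_V(y)+\eta\,\varphi_{V'}(y)\quad\text{for all }y. \label{eq:step}
\end{equation}
For $a=0$ this is an equality. Otherwise, let $z$ be the coordinate of $y$ along the unit vector $(v-\pr_Vv)/a$. After division by $\exp(-\frac12\|y-\pr_{V'}y\|^2-\frac12\dim V)$, inequality \eqref{eq:step} is exactly \eqref{eq:scalar}.

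Because $\eta$ does not depend on $y$, we can iterate. For $v_1,\dots,v_m\in\cD$ there is a finitely supported probability $\nu$ on $\cV$ such that
\begin{equation}
\E\,\varphi_{\{0\}}\Big(y-\sum_{j\le m}\varepsilon_jv_j\Big)\le\sum_V\nu(V)\varphi_V(y)\quad\text{for all }y. \label{eq:dom}
\end{equation}
Indeed, this is trivial for $m=0$. To pass from $m-1$ to $m$, apply \eqref{eq:dom} at $y\pm v_m$, average the two inequalities, and use \eqref{eq:step} for each $V$. The right side of \eqref{eq:dom} is at most $e^{-\Sub_1(y)/2}$. Hence
$$\int e^{-\|y-\theta\|^2/2}d\Pi(\theta)\le e^{-\Sub_1(y)/2}$$
when $\Pi$ is the law of $\sum_j\varepsilon_jv_j$. The integrand is bounded and continuous, so the inequality is preserved by mixtures and weak limits. This proves the lower bound.

For the upper bound, let $V\in\cV$ have dimension $k$, and write $\pr_Vy=v_1+\dots+v_k$ with $v_j\in\cD$. The law of $\sum_j\varepsilon_jv_j$ has mass at least $2^{-k}$ at $\pr_Vy$. It therefore satisfies $F_1(y,\Pi)\le\|y-\pr_Vy\|^2+2k\log2$.

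For optimality, take $\cD=\R$. If $y^2=t>1$, then $F_1(y,N(0,t-1))=1+\log t<t=\Sub_t(y)$. On the other hand, every symmetric $\Pi$ satisfies $\int e^{-(y-\theta)^2/2}d\Pi\le(1+e^{-y^2/2})/2$. So $\inf_\Pi F_1(y,\Pi)\to2\log2$ as $y\to\infty$, whereas $\Sub_t(y)\le t$.
\end{proof}

Inequality \eqref{eq:dom} plays the role of a prior decomposition. A symmetric prior need not be a mixture of measures on small subspaces, but its marginal likelihood is dominated by a mixture of penalized likelihoods of subspaces.

\subsection{Convergence Rates without Weights}

Let $Y=\theta^*+\xi$ with $\xi\sim N(0,I_n)$, and let $\{\Pi_\lambda:\lambda\in\Lambda\}$ be any subset of $\cP$. We study the MMLE and its posterior, both computed with noise variance $\tau$:
\begin{equation}
\wh\lambda=\argmin_{\lambda\in\Lambda}F_\tau(Y,\Pi_\lambda),\qquad d\wh Q(\theta)\propto e^{-\|Y-\theta\|^2/(2\tau)}d\Pi_{\wh\lambda}(\theta). \label{eq:temp}
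\end{equation}
The noise enters the analysis only through
$$R_L(\theta^*)=\sup_{V\in\cV}\left\{\|\pr_{V+\R\theta^*}\xi\|^2-L\dim V\right\},$$
a quantity familiar from model selection \cite{bm}. It depends on the dictionary but not on the priors.

\begin{thm}\label{thm:unif}
Let $0<L<\tau$ and $\rho=\sqrt{L/\tau}$. For every value of $\xi$, every $\Pi\in\cP$ and every $Q$ with $\cE_\tau(\theta^*;Q,\Pi)<\infty$,
\begin{equation}
\left|\cE_\tau(Y;Q,\Pi)-\|\xi\|^2-\cE_\tau(\theta^*;Q,\Pi)\right|\le\rho\,\cE_\tau(\theta^*;Q,\Pi)+\rho^{-1}R_L(\theta^*). \label{eq:unif}
\end{equation}
Consequently, the procedure \eqref{eq:temp} satisfies
\begin{equation}
\wh Q\|\theta-\theta^*\|^2\le\frac{1+\rho}{1-\rho}\inf_{\lambda\in\Lambda}F_\tau(\theta^*,\Pi_\lambda)+\frac{2\rho^{-1}R_L(\theta^*)+1}{1-\rho}. \label{eq:oracle}
\end{equation}
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:occam} to data with amplified noise. Write $R_L=R_L(\theta^*)$ and $u=Q\ip{\xi}{\theta-\theta^*}$. For $t\in\R$,
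\begin{equation}
\cE_\tau(\theta^*+t\xi;Q,\Pi)=\cE_\tau(\theta^*;Q,\Pi)-2tu+t^2\|\xi\|^2. \label{eq:expand}
\end{equation}
The left side is at least $F_\tau(\theta^*+t\xi,\Pi)\ge\Sub_\tau(\theta^*+t\xi)$. The squared distance from $\theta^*+t\xi$ to $V$ is at least its squared distance to $V+\R\theta^*$, which is $t^2(\|\xi\|^2-\|\pr_{V+\R\theta^*}\xi\|^2)$. For $t=\pm1/\rho$ we have $\tau=t^2L$, and so
$$\Sub_\tau(\theta^*+t\xi)\ge t^2\|\xi\|^2-t^2R_L.$$
Using both signs in \eqref{eq:expand} gives $2|u|\le\rho\,\cE_\tau(\theta^*;Q,\Pi)+R_L/\rho$. By \eqref{eq:expand} with $t=1$, this is \eqref{eq:unif}.

Fix $\lambda$, and let $Q_\lambda$ minimize $\cE_\tau(\theta^*;\cdot,\Pi_\lambda)$. The definition \eqref{eq:temp} gives
$$\cE_\tau(Y;\wh Q,\Pi_{\wh\lambda})=F_\tau(Y,\Pi_{\wh\lambda})\le\cE_\tau(Y;Q_\lambda,\Pi_\lambda)+1.$$
Applying \eqref{eq:unif} to both ends, we get
$$(1-\rho)\,\cE_\tau(\theta^*;\wh Q,\Pi_{\wh\lambda})\le(1+\rho)F_\tau(\theta^*,\Pi_\lambda)+2R_L/\rho+1,$$
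which implies \eqref{eq:oracle}.
\end{proof}

Inequality \eqref{eq:unif} is a PAC-Bayes bound in which the prior, as well as the posterior, may be chosen after seeing the data. It therefore also covers variational empirical Bayes. If $\cE_\tau(Y;Q,\Pi)$ is minimized over any set of pairs $(Q,\Pi)$ with $\Pi\in\cP$, the same proof gives \eqref{eq:oracle} with the infimum of $\cE_\tau(\theta^*;Q,\Pi)$ over that set.

For a finite dictionary, we can determine exactly how large $\tau$ must be.

\begin{thm}\label{thm:threshold}
Consider the dictionary of $X\in\R^{n\times p}$, $p\ge3$, and let $\tau=a\log p$ for a constant $a>0$.
\begin{enumerate}
\item If $a>2$, there is a constant $C_a$ such that, for every $X$, every $\theta^*\in\R^n$ and every family of symmetric priors,
$$\E^*\wh Q\|\theta-\theta^*\|^2\le C_a\Big(\inf_{\lambda\in\Lambda}F_\tau(\theta^*,\Pi_\lambda)+\log\log p\Big).$$
\item If $a<2$, this fails for $X=I_p$, $\theta^*=0$ and the family $\{N(0,\diag(\lambda)):\lambda\in[0,\infty)^p\}$. Here the infimum is zero, while the exact MMLE has
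$$\E^*\wh Q\|\theta\|^2=p\,\E^*(\xi_1^2-\tau)_+=p^{1-a/2+o(1)}.$$
\end{enumerate}
\end{thm}

By \eqref{eq:pm}, the classical condition $\Pi_{\lambda^*}(\|\theta-\theta^*\|\le\epsilon_*)\ge e^{-\epsilon_*^2}$, for a single $\lambda^*$ and some $\epsilon_*\ge1$, yields the rate $\epsilon_*^2\log p$. Nothing beyond symmetry is asked of the other priors. The first equality in part 2 holds for every $\tau$. Thus the ordinary MMLE, and its version with any constant inflation, have risk of order $p$ in that example.

Symmetry cannot be relaxed to mean zero. Point masses are weak limits of product priors with mean zero, so for $X=I_p$ the infimum of $F_\tau(Y,\Pi)$ over such priors is zero for every $Y$ and $\tau$.

\subsection{Some Examples}

In both examples $X$ is arbitrary and $\tau=a\log p$ with $a>2$.

\paragraph{A nonparametric prior for every coefficient.}
Let $\lambda=(G_1,\dots,G_p)$ range over all $p$-tuples of symmetric distributions on $\R$, and let $\Pi_\lambda$ be the law of $X\beta$ with independent $\beta_j\sim G_j$. Taking $G_j$ uniform on $\{\pm\beta_j\}$ in Theorem \ref{thm:threshold} gives
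$$\E^*\wh Q\|\theta-\theta^*\|^2\le C_a'\Big(\min_\beta\left\{\|X\beta-\theta^*\|^2+\|\beta\|_0\log p\right\}+\log\log p\Big).$$
There is no condition on the design or on the size of the coefficients. This family also shows that no procedure can satisfy the bound of Theorem \ref{thm:threshold} with $F_1$ in place of $F_\tau$. For $X=I_p$ and $s$-sparse $\theta^*$, we have $\inf_\lambda F_1(\theta^*,\Pi_\lambda)\le2s\log2$, while the minimax risk is of order $s\log(ep/s)$ \cite{bm}.

\paragraph{Sparse Bayesian learning.}
Take the priors $N(0,\tau K)$, $K\in\cK$, so that each coefficient has its own variance. By \eqref{eq:gauss} and \eqref{eq:ridge}, the infimum in Theorem \ref{thm:threshold} is at most
$$\min_\beta\Big\{\|X\beta-\theta^*\|^2+\tau\|\beta\|_0+\tau\sum_j\log\left(1+\|X_j\|^2\beta_j^2/\tau\right)\Big\}.$$
The objective $J(K)=Y^T(I+K)^{-1}Y+\tau\log\det(I+K)$ is not convex, so it is useful to have a guarantee that does not require global optimization. Call $K\in\cK$ \emph{stationary} if
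$$\tfrac{d}{dt}J(tK)\big|_{t=1}=0\qquad\text{and}\qquad\tfrac{d}{dt}J(K+tvv^T)\big|_{t=0}\ge0\ \text{ for all }v\in\cD.$$
Every local minimizer is stationary.

\begin{thm}\label{thm:stat}
For any dictionary and any $0<L\le\tau$, let $K\in\cK$ be stationary, and let $\wh\theta=K(I+K)^{-1}Y$ be the posterior mean. For all $v_1,\dots,v_m\in\cD$ and $\theta^0=\sum_jv_j$,
$$\|\wh\theta-\theta^*\|^2+(\tau-L)\df(K)\le\|\theta^0-\theta^*\|^2+2\sqrt\tau\sum_j\|v_j\|+R_L(\theta^0).$$
\end{thm}

Together with \eqref{eq:RL} below, this shows that any measurable choice of stationary point satisfies
$$\E^*\|\wh\theta-\theta^*\|^2\le\min_\beta\Big\{\|X\beta-\theta^*\|^2+2\sqrt{a\log p}\sum_j\|X_j\||\beta_j|\Big\}+C_a\log\log p.$$
This has the form of the sharp oracle inequality known for the Lasso under arbitrary designs \cite{klt}.

\section{A General Analysis with the True Likelihood}\label{sec:gen}

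We now return to \eqref{eq:eb}. Placing the correction in the weight leaves the posterior untempered and allows other likelihoods. It also avoids multiplying the prior mass exponent by a logarithm.

\subsection{A General Theorem}

Assume that $\ell(\theta)=\log\frac{p(Y|\theta)}{p(Y|\theta^*)}$ is finite and continuous in $\theta\in\R^n$. The loss is $d(\theta)^2$, where $d:\R^n\to[0,\infty)$ is $1$-Lipschitz. Fix a measurable function $\pen:\cV\to[0,\infty)$ and constants $B,c>0$, and set $\kappa=3(B+c)^2/c$.

A \emph{structure} is a list $Z=(V_0,v_1,\dots,v_m)$ with $V_0\in\cV$, $m\ge0$ and $v_j\in\cD$. A probability measure $\Gamma$ is \emph{governed by} $Z$ if
\begin{equation}
\log\int e^{\ip{u}{\theta}}d\Gamma(\theta)\le\frac12\sum_{j=1}^m\ip{u}{v_j}^2\quad\text{for all }u\perp V_0. \label{eq:subg}
\end{equation}
Every measure supported on $V_0$ qualifies with $m=0$. These are the components used in \cite{zg}. Both $N(0,\sum_jv_jv_j^T)$ and the law of $\sum_j\varepsilon_jv_j$ qualify with $V_0=\{0\}$.

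Let $W$ be the random subspace of Lemma \ref{lem:dpp} for the vectors $\sqrt\kappa(I-\pr_{V_0})v_j$. Then $V_Z=V_0\oplus W$ belongs to $\cV$, and we define the complexity of $Z$ by
$$\epsilon(Z)^2=\E\left[\pen(V_Z)+\dim V_Z\right].$$
Suppose that each prior has a decomposition
$$\Pi_\lambda=\int\Gamma_{\lambda,Z}\,d\nu_\lambda(Z),$$
where $\nu_\lambda$ is a probability measure on structures and $\Gamma_{\lambda,Z}$ is governed by $Z$. Any sign-invariant prior on finitely many coefficients has such a decomposition, obtained by conditioning on the magnitudes.

\begin{thm}\label{thm:gen}
Assume the following conditions.
\begin{itemize}
\item For every value of $Y$ there is a vector $\xi$ such that, for all $\theta,\theta'\in\R^n$,
\begin{equation}
\ell(\theta)-\ell(\theta')\le\ip{\xi}{\theta-\theta'}+B\,d(\theta')\|\theta-\theta'\|+B\|\theta-\theta'\|^2. \label{eq:C1}
\end{equation}
\item For some constant $C_0$,
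\begin{equation}
\E^*e^{R/2}\le C_0,\quad\text{where }R=\sup_{V\in\cV}\sup_{\theta\in V}\left\{\ell(\theta)+c\,d(\theta)^2-\pen(V)\right\}. \label{eq:C2}
\end{equation}
\item For each $\lambda\in\Lambda$,
\begin{equation}
0<w(\lambda)\int e^{\epsilon(Z)^2}d\nu_\lambda(Z)\le1. \label{eq:C3}
\end{equation}
\end{itemize}
Then $\wh\lambda$ defined by \eqref{eq:eb} satisfies
$$\E^*\int d(\theta)^2\,d\Pi_{\wh\lambda}(\theta|Y)\le\frac4c\left(\epsilon_*^2+2\log C_0+1\right),$$
where
$$\epsilon_*^2=\inf_{\lambda\in\Lambda}\inf_Q\Big\{QD(P_{\theta^*}\|P_\theta)+D(Q\|\Pi_\lambda)+\log\frac1{w(\lambda)}\Big\}.$$
\end{thm}

\begin{proof}
The main step is to show that, for every value of $Y$ and every $\Gamma$ governed by $Z$,
\begin{equation}
\log\int e^{\ell+cd^2/4}\,d\Gamma\le R+\epsilon(Z)^2. \label{eq:key}
\end{equation}
Let $Q$ be compactly supported with $\Delta=D(Q\|\Gamma)<\infty$. Write $h=(I-\pr_{V_0})\theta$ and
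$$H=\kappa\sum_j(I-\pr_{V_0})v_jv_j^T(I-\pr_{V_0}),\qquad S=H(I+H)^{-1}=\E\pr_W.$$
By \eqref{eq:subg},
\begin{equation}
\log\Gamma e^{\ip{u}{h}}\le u^THu/(2\kappa)\quad\text{for all }u\in\R^n. \label{eq:subg2}
\end{equation}

We first bound two moments of $h$ under $Q$. By \eqref{eq:gibbs} and \eqref{eq:subg2}, $\ip{u}{Qh}\le\Delta+u^THu/(2\kappa)$ for all $u$. Hence $Qh$ is orthogonal to the kernel of $H$, so $Qh=Hb$ for some $b$. The choice $u=\kappa b$ gives
\begin{equation}
b^TSb\le b^THb\le2\Delta/\kappa. \label{eq:m1}
\end{equation}
Next, let $G\sim N(0,I_n)$ and use \eqref{eq:subg2} with $u=\sqrt{\kappa/2}\,(I-S)^{1/2}G$. Averaging over $G$ yields
$$\Gamma\exp\left(\tfrac\kappa4h^T(I-S)h\right)\le\E e^{G^TSG/4}=\det(I-S/2)^{-1/2}\le e^{\tr S/2}.$$
Another application of \eqref{eq:gibbs} gives
\begin{equation}
Q\,h^T(I-S)h\le(4\Delta+2\tr S)/\kappa. \label{eq:m2}
\end{equation}

Now draw $\theta\sim Q$ and $W$ independently, and define
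$$\wt\theta=\pr_{V_0}\theta+\pr_W(h+b)\in V_Z,\qquad\delta=\theta-\wt\theta=(I-\pr_W)h-\pr_Wb.$$
The shift by $b$ makes this approximation unbiased:
$$\E\delta=(I-S)Hb-Sb=0.$$
The two parts of $\delta$ are orthogonal, so \eqref{eq:m1} and \eqref{eq:m2} imply
$$\E\|\delta\|^2=Q\,h^T(I-S)h+b^TSb\le(6\Delta+2\tr S)/\kappa.$$
Apply \eqref{eq:C1} with $\theta'=\wt\theta$, together with
$$d(\theta)^2\le2d(\wt\theta)^2+2\|\delta\|^2,\qquad B\,d(\wt\theta)\|\delta\|\le\frac c2d(\wt\theta)^2+\frac{B^2}{2c}\|\delta\|^2.$$
Since $B+\frac{B^2}{2c}+\frac c2=\frac\kappa6$, we obtain
\begin{align*}
\ell(\theta)+\frac c4d(\theta)^2&\le\ell(\wt\theta)+c\,d(\wt\theta)^2+\ip{\xi}{\delta}+\frac\kappa6\|\delta\|^2\\
&\le R+\pen(V_Z)+\ip{\xi}{\delta}+\frac\kappa6\|\delta\|^2.
\end{align*}
Take the expectation over $(\theta,W)$ with $Y$ fixed. The linear term vanishes, and $\tr S=\E\dim W$. Therefore
$$Q\left(\ell+cd^2/4\right)-\Delta\le R+\E\pen(V_Z)+\tfrac13\tr S\le R+\epsilon(Z)^2.$$
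The supremum over $Q$ gives \eqref{eq:key}.

Exponentiate \eqref{eq:key}, integrate against $\nu_\lambda$, and use \eqref{eq:C3}. This shows that
$$w(\lambda)\int e^{\ell+cd^2/4}d\Pi_\lambda\le e^R\quad\text{for all }\lambda\in\Lambda\text{ simultaneously}.$$
For any fixed $\lambda$ and $Q$, Jensen's inequality, the definition of $\wh\lambda$ and \eqref{eq:gibbs} now give
\begin{align*}
\frac c4\int d(\theta)^2d\Pi_{\wh\lambda}(\theta|Y)&\le\log\frac{w(\wh\lambda)\int e^{\ell+cd^2/4}d\Pi_{\wh\lambda}}{w(\wh\lambda)\int e^\ell d\Pi_{\wh\lambda}}\le R+1-\log\Big[w(\lambda)\int e^\ell d\Pi_\lambda\Big]\\
&\le R+1-Q\ell+D(Q\|\Pi_\lambda)+\log\frac1{w(\lambda)}.
\end{align*}
Finally, $\E^*R\le2\log C_0$ and $-\E^*\ell(\theta)=D(P_{\theta^*}\|P_\theta)$.
\end{proof}

Conditions \eqref{eq:C1} and \eqref{eq:C2} do not involve the priors. The second is a likelihood ratio inequality on finite-dimensional submodels, in the style of \cite{ws}, and replaces the testing condition. Condition \eqref{eq:C3} replaces the sieve condition. Prior mass enters through $\epsilon_*^2$. If
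$$w(\lambda^*)\,\Pi_{\lambda^*}\left(D(P_{\theta^*}\|P_\theta)\le\epsilon^2\right)\ge e^{-\epsilon^2}$$
for some $\lambda^*$, conditioning $\Pi_{\lambda^*}$ on this neighborhood shows that $\epsilon_*^2\le2\epsilon^2$.

The construction of $\wt\theta$ is a determinantal analogue of Maurey's empirical method \cite{pisier}. Closeness to a small subspace would not suffice on its own: in the Gaussian model, an error $\delta$ can change $\ell$ by about $\sqrt n\|\delta\|$. The identity $\E\delta=0$ removes this term, whichever prior the data select.

We check the first two conditions in two models. In \emph{Gaussian regression}, $Y\sim N(\theta,I_n)$ and $d(\theta)=\|\theta-\theta^*\|$. In \emph{logistic regression}, the $Y_i$ are independent Bernoulli variables with means $\sigma(\theta_i)=1/(1+e^{-\theta_i})$, and $d(\theta)^2=\sum_i(\sigma(\theta_i)-\sigma(\theta_i^*))^2$. From now on $n\ge2$.

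\begin{lemma}\label{lem:check}
In both models, \eqref{eq:C1} holds with $B=1$. There are absolute constants $C_0,C_1$ such that \eqref{eq:C2} holds with $c=1/8$, for every $\theta^*\in\R^n$, in each of the following cases. Here $k=\dim V$.
\begin{enumerate}
\item The model is Gaussian, $\cD$ is the dictionary of $X\in\R^{n\times p}$, and $\pen(V)=4k\log(ep/k)$.
\item The model is Gaussian or logistic, $\cD$ is contained in the union of the images of $p$ polynomial maps $\R^q\to\R^n$ of degree at most $g$, with $p,q,g\ge1$, and
$$\pen(V)=C_1L_0k,\qquad L_0=\log p+q\log(ng).$$
\end{enumerate}
In case 2 with Gaussian noise, we also have $\E^*R_L(\theta^*)\le3\log C_0$ for $L\ge\frac32C_1L_0$.
\end{lemma}

The last assertion makes Theorems \ref{thm:unif} and \ref{thm:stat} applicable to these continuous dictionaries, with $\tau$ of order $L_0$.

\subsection{Applications to Sparse Bayesian Learning}

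Let $\Lambda=[0,\infty)^p$, and let $\Pi_\lambda$ be the law of $X\beta$ with independent $\beta_j\sim N(0,\lambda_j)$. Put $K_\lambda=X\diag(\lambda)X^T$ and
$$w(\lambda)=\exp\left(-C_w\,\psi(\df(K_\lambda))\right),$$
where $\psi(x)=x\log(ep/x)$ for Gaussian regression and $\psi(x)=x\log(np)$ for logistic regression.

\begin{thm}\label{thm:sbl}
Suppose that $C_w$ exceeds an absolute constant. In both models, for every $X\in\R^{n\times p}$ and every $\theta^*\in\R^n$,
$$\E^*\int d(\theta)^2d\Pi_{\wh\lambda}(\theta|Y)\le M\inf_{\beta\in\R^p}\Big\{\|X\beta-\theta^*\|^2+\psi(\|\beta\|_0)+\sum_{j=1}^p\log\left(1+\|X_j\|^2\beta_j^2\right)+1\Big\},$$
where $M$ depends only on $C_w$. If $N(0,\lambda_j)$ is replaced by the uniform distribution on $\{\pm\sqrt{\lambda_j}\}$, the bound holds without the sum of logarithms.
\end{thm}

Consider Gaussian regression with $\theta^*=X\beta^*$ and $\|\beta^*\|_0=s\ge1$. The Gaussian priors attain the rate $s\log(ep/s)$ whenever $\max_j\|X_j\||\beta_j^*|$ is bounded by a power of $ep/s$, and the two-point priors attain it for every $\beta^*$. This rate is minimax already for orthogonal designs. For prediction loss, the theorem addresses the three extensions raised in \cite{yee}, with a weight in place of their thresholding step.

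\subsection{Applications to Kernel Learning}

Let $\theta_i=f(x_i)$, where $x_1,\dots,x_n$ are arbitrary points of $\{0,1/N,\dots,1\}^r$. Thus the covariates are recorded with finite precision, and $N$ will enter only through its logarithm. Let $\Lambda$ be any set of continuous stationary covariance functions on $\R^r$. The prior $\Pi_\lambda$ makes $f$ a centered Gaussian process with covariance $\lambda(x-x')$. Let $K_\lambda=(\lambda(x_i-x_j))_{i,j\le n}$ and
$$w(\lambda)=\exp\left(-C_w\,r\log(nrN)\df(K_\lambda)\right).$$

\begin{thm}\label{thm:kernel}
Suppose that $C_w$ exceeds an absolute constant. In both models, for every $\theta^*\in\R^n$,
\begin{multline}
\E^*\int d(\theta)^2d\Pi_{\wh\lambda}(\theta|Y)\\
\le M\inf_{\lambda\in\Lambda}\left\{\theta^{*T}(I+K_\lambda)^{-1}\theta^*+\log\det(I+K_\lambda)+r\log(nrN)\df(K_\lambda)+1\right\}, \label{eq:kernel}
\end{multline}
where $M$ depends only on $C_w$.

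In particular, let $\Lambda$ consist of all continuous stationary covariance functions, and let $N\le n^{C_2}$. Suppose that $\theta_i^*=\sum_{l=1}^mf_l(U_lx_i)$, where $U_l\in\R^{r_l\times r}$ has operator norm at most $1$ and $f_l$ lies in the unit ball of the H\"older space $C^{\alpha_l}(\R^{r_l})$. Then
\begin{equation}
\frac1n\E^*\int d(\theta)^2d\Pi_{\wh\lambda}(\theta|Y)\le M'\sum_{l=1}^m\left(\frac{\log n}{n}\right)^{\frac{2\alpha_l}{2\alpha_l+r_l}}, \label{eq:rate}
\end{equation}
where $M'$ depends only on $C_w,C_2,r,m$ and the pairs $(\alpha_l,r_l)$.
\end{thm}

Since $\df(K)\le\log\det(I+K)$, the right side of \eqref{eq:kernel} is within a factor of order $r\log(nrN)$ of $1+\inf_\lambda F_1(\theta^*,\Pi_\lambda)$. Up to this factor, the learned kernel matches the prior mass bound of the best stationary kernel chosen with knowledge of $\theta^*$. The exponents in \eqref{eq:rate} are the minimax exponents for $r_l$-variate regression \cite{stone}. A single Gaussian process with a fitted kernel therefore adapts at once to smoothness, to additive structure and to unknown low-dimensional projections.

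\section{Additional Proofs}\label{sec:pf}

\subsection{Proofs of Theorems \ref{thm:threshold} and \ref{thm:stat}}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $L\ge2$ and $u=1-1/L$, so that $\E e^{u\chi_k^2/2}=L^{k/2}$. At most $\binom pk$ members of $\cV$ have dimension $k$. Hence
$$\E^*e^{uR_L(\theta^*)/2}\le\sum_{k=0}^p\binom pkL^{(k+1)/2}e^{-(L-1)k/2}\le\sqrt L\exp\left(p\sqrt{eL}\,e^{-L/2}\right).$$
By Jensen's inequality and $u\ge1/2$,
\begin{equation}
\E^*R_L(\theta^*)\le2\log L+4p\sqrt{eL}\,e^{-L/2}. \label{eq:RL}
\end{equation}
The same bound holds with any fixed vector in place of $\theta^*$. For $a>2$, take $L=(1+a/2)\log p$. Then $\rho\in(0,1)$ depends only on $a$, and the last term of \eqref{eq:RL} is bounded in $p$. Part 1 follows from \eqref{eq:oracle}.

In part 2, the choice $\lambda=0$ gives $F_\tau(0,\Pi_0)=0$. By \eqref{eq:gauss}, the objective separates over coordinates, and its minimizer is $\wh\lambda_j=(Y_j^2-\tau)_+$. With $s_j=(1-\tau/Y_j^2)_+$, the posterior of $\theta_j$ is $N(s_jY_j,\tau s_j)$. Its second moment is $s_j(s_jY_j^2+\tau)=(Y_j^2-\tau)_+$. The Gaussian tail satisfies $\E^*(\xi_1^2-\tau)_+=e^{-(1+o(1))\tau/2}$ as $\tau\to\infty$, which finishes the proof.
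\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Let $\wh r=Y-\wh\theta=(I+K)^{-1}Y$, so that $\wh\theta=K\wh r$. The derivative of $J$ in a direction $K'$ is $-\wh r^TK'\wh r+\tau\tr K'(I+K)^{-1}$. Stationarity therefore gives
\begin{equation}
\ip{\wh\theta}{\wh r}=\tau\df(K),\qquad\ip{v}{\wh r}^2\le\tau v^T(I+K)^{-1}v\le\tau\|v\|^2\quad(v\in\cD). \label{eq:kkt}
\end{equation}
Let $W\in\cV$ be the random subspace of Lemma \ref{lem:dpp} for a representation of $K$ by elements of $\cD$. Then $\E\pr_WY=\wh\theta$ and
$$\E\|\pr_WY-\wh\theta\|^2=\ip{Y}{\wh\theta}-\|\wh\theta\|^2=\tau\df(K).$$
Since $\pr_WY-\theta^0\in W+\R\theta^0$, we have
$$2\ip{\xi}{\pr_WY-\theta^0}\le\|\pr_WY-\theta^0\|^2+L\dim W+R_L(\theta^0).$$
Averaging over $W$ yields
$$2\ip{\xi}{\wh\theta-\theta^0}\le\|\wh\theta-\theta^0\|^2+(\tau+L)\df(K)+R_L(\theta^0).$$
Using $\wh\theta-\theta^*=\xi-\wh r$ and \eqref{eq:kkt}, we conclude that
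\begin{align*}
\|\wh\theta-\theta^*\|^2-\|\theta^0-\theta^*\|^2&=2\ip{\xi-\wh r}{\wh\theta-\theta^0}-\|\wh\theta-\theta^0\|^2\\
&\le(L-\tau)\df(K)+R_L(\theta^0)+2\sqrt\tau\sum_j\|v_j\|.\qedhere
\end{align*}
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sbl} and \ref{thm:kernel}}

We apply Theorem \ref{thm:gen} with $B=1$ and $c=1/8$, so that $\kappa>1$ is an absolute constant. If $K=\sum_jv_jv_j^T$ and $Z=(\{0\},v_1,\dots,v_m)$, Lemma \ref{lem:dpp} gives
\begin{equation}
\df(K)\le\E\dim V_Z=\df(\kappa K)\le\kappa\df(K). \label{eq:dfk}
\end{equation}
In both models $D(P_{\theta^*}\|P_\theta)\le\frac12\|\theta-\theta^*\|^2$, and hence
\begin{equation}
\epsilon_*^2\le\inf_{\lambda\in\Lambda}\left\{\tfrac12F_1(\theta^*,\Pi_\lambda)-\log w(\lambda)\right\}. \label{eq:eps}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sbl}]
Use case 1 of Lemma \ref{lem:check} for Gaussian regression, and case 2 with $q=g=1$ for logistic regression. In either model $\pen(V)+\dim V\le C\psi(\dim V)$. On $(0,p]$, the function $\psi$ is concave and increasing, and $\psi(x)/x$ is nonincreasing. Both versions of $\Pi_\lambda$ are governed by the single structure $Z$ with $V_0=\{0\}$ and $v_j=\sqrt{\lambda_j}X_j$. By Jensen's inequality and \eqref{eq:dfk},
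$$\epsilon(Z)^2\le C\psi(\df(\kappa K_\lambda))\le C\kappa\,\psi(\df(K_\lambda)).$$
So \eqref{eq:C3} holds once $C_w\ge C\kappa$.

Given $\beta$, choose $\lambda_j=\beta_j^2$. Then $\df(K_\lambda)\le\|\beta\|_0$, so $-\log w(\lambda)\le C_w\psi(\|\beta\|_0)$. For the Gaussian prior, \eqref{eq:gauss} and \eqref{eq:ridge} give
$$F_1(\theta^*,\Pi_\lambda)\le\|X\beta-\theta^*\|^2+\|\beta\|_0+\sum_j\log(1+\|X_j\|^2\beta_j^2).$$
The two-point prior has mass at least $2^{-\|\beta\|_0}$ at $X\beta$, so in that case
$$F_1(\theta^*,\Pi_\lambda)\le\|X\beta-\theta^*\|^2+2\|\beta\|_0\log2.$$
Both claims follow from \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
For $\omega\in\R^r$, let $c_\omega,s_\omega\in\R^n$ have entries $\cos\ip{\omega}{x_i}$ and $\sin\ip{\omega}{x_i}$. Take
$$\cD=\{ac_\omega+bs_\omega:\ a,b\in\R,\ \omega\in\R^r\}.$$
With $\zeta_0=a-\mathrm ib$ and $\zeta_j=e^{\mathrm i\omega_j/N}$, the $i$th entry of $ac_\omega+bs_\omega$ is the real part of $\zeta_0\prod_{j\le r}\zeta_j^{Nx_{ij}}$. The exponents are integers between $0$ and $N$. Thus case 2 of Lemma \ref{lem:check} applies with $p=1$, $q=2r+2$ and $g=rN+1$, and $L_0\le Cr\log(nrN)$.

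By Bochner's theorem, $K_\lambda=\int(c_\omega c_\omega^T+s_\omega s_\omega^T)\,d\mu(\omega)$ for a finite measure $\mu$. The integrand is continuous and periodic in each coordinate of $\omega$, so its range has a compact convex hull. Hence $K_\lambda\in\cK$. By \eqref{eq:dfk}, $N(0,K_\lambda)$ is governed by a structure with $\epsilon(Z)^2\le\kappa(C_1L_0+1)\df(K_\lambda)$. This verifies \eqref{eq:C3} for large $C_w$, and \eqref{eq:kernel} follows from \eqref{eq:eps} and \eqref{eq:gauss}.

To prove \eqref{eq:rate}, note that every $U_lx_i$ lies in the ball of radius $\sqrt r$. Multiply $f_l$ by a smooth compactly supported function equal to $1$ on this ball, and extend the product periodically from a cube containing its support. By Jackson's theorem, for each integer $J_l\ge1$ there is a trigonometric polynomial with $O(J_l^{r_l})$ terms that approximates this extension uniformly within $O(J_l^{-\alpha_l})$. The polynomial is uniformly bounded, so its coefficients are $O(1)$. Composing with $U_l$ and summing over $l$, we obtain vectors $v_j=a_jc_{\omega_j}+b_js_{\omega_j}$, $j\le s$, with
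$$s=O\Big(\sum_lJ_l^{r_l}\Big),\qquad a_j^2+b_j^2=O(1),\qquad\Big\|\theta^*-\sum_jv_j\Big\|^2=O\Big(n\sum_lJ_l^{-2\alpha_l}\Big).$$
Consider the covariance function $\lambda(x)=\sum_j(a_j^2+b_j^2)\cos\ip{\omega_j}{x}$. Its Gram matrix is $K_\lambda=\sum_j(v_jv_j^T+v_j'v_j'^T)$, where $v_j'=a_js_{\omega_j}-b_jc_{\omega_j}$. By \eqref{eq:ridge} and $\df(K_\lambda)\le2s$, the right side of \eqref{eq:kernel} is
$$O\Big(\sum_l\left(nJ_l^{-2\alpha_l}+J_l^{r_l}\log n\right)\Big).$$
Take $J_l=\lceil(n/\log n)^{1/(2\alpha_l+r_l)}\rceil$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:dpp} and \ref{lem:check}}

\begin{proof}[Proof of Lemma \ref{lem:dpp}]
Expansion in principal minors gives $\det(I+H)=\det(I+A^TA)=\sum_T\det(A_T^TA_T)$, so the probabilities sum to one. Append a column $y$ to $A$. The left side increases by $\det(I+H)\,y^T(I+H)^{-1}y$. The right side increases by $\sum_T\det(A_T^TA_T)\|y-\pr_{W_T}y\|^2$, where $W_T$ is the span of the columns in $T$. Hence $\E(I-\pr_W)=(I+H)^{-1}$.
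\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:check}]
In both models $\ell$ is concave, $d$ is $1$-Lipschitz, and $\|\nabla\ell(\theta')-\nabla\ell(\theta^*)\|=d(\theta')$. This gives \eqref{eq:C1} with $\xi=\nabla\ell(\theta^*)$ and $B=1$. To prove \eqref{eq:C2}, let $\Theta_k$ be the union of the $k$-dimensional members of $\cV$, and let $\pen_k$ be their common penalty. All sums below are over those $k$ for which $\Theta_k$ is nonempty.

In the Gaussian model, let $\mathcal U_k$ be the intersection of $\Theta_k+\R\theta^*$ with the unit ball, and put
$$M_k=\sup_{u\in\mathcal U_k}\ip{u}{\xi}=\sup_{\dim V=k}\|\pr_{V+\R\theta^*}\xi\|.$$
For $\theta\in\Theta_k$ we have $\ell(\theta)+\frac18d(\theta)^2\le M_kd(\theta)-\frac38d(\theta)^2\le\frac23M_k^2$. Therefore
\begin{equation}
\E^*e^{R/2}\le\sum_ke^{-\pen_k/2}\,\E^*e^{M_k^2/3}. \label{eq:sumk}
\end{equation}
In case 1, $\E^*e^{M_k^2/3}\le\binom pk3^{(k+1)/2}$ and $\binom pk\le(ep/k)^k$. The sum is then at most $\sqrt3\sum_{k\ge0}(\sqrt3/e)^k<\infty$.

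In case 2 we use Warren's theorem \cite{warren}, in the form given in \cite{gj}: $t$ real polynomials of degree at most $g$ in $m\le t$ variables have at most $(8egt/m)^m$ sign patterns in $\{-1,0,1\}^t$. The weaker bound $(8egt)^m$ then holds for all $m\ge1$. Each element of $\Theta_k$ is a sum of $k$ elements of $\cD$. So, for $k\ge1$, the set $\Theta_k+\R\theta^*$ is covered by the images of $p^k$ polynomial maps of degree at most $g$ in $qk+1$ variables. Compare each coordinate with at most $2n+1$ fixed thresholds. The outcomes partition this set into at most
\begin{equation}
p^k\big(8egn(2n+1)\big)^{qk+1}\le e^{CL_0k} \label{eq:count}
\end{equation}
classes.

For the Gaussian model, use the thresholds $j/n$, $|j|\le n$. Two vectors of $\mathcal U_k$ in the same class are within distance $n^{-1/2}$. Choosing a representative of each class gives $\E^*M_k\le\sqrt{2CL_0k}+1$. The variable $M_k$ is a $1$-Lipschitz function of $\xi$. Thus $T=(M_k-\E^*M_k)_+$ exceeds any $x\ge0$ with probability at most $e^{-x^2/2}$, and $\E^*e^{5T^2/12}\le6$. Since $M_k^2\le\frac54T^2+5(\E^*M_k)^2$, we get $\E^*e^{M_k^2/3}\le e^{CL_0k}$ for $k\ge1$. Also $\E^*e^{M_0^2/3}\le\sqrt3$. As $L_0\ge\log2$, the sum in \eqref{eq:sumk} is bounded by an absolute constant once $C_1$ is large. For $L\ge\frac32C_1L_0$, the same sum bounds $\E^*e^{R_L(\theta^*)/3}$, which proves the last assertion of the lemma.

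For the logistic model, partition $\Theta_k$ using the thresholds $\sigma^{-1}(j/n)$, $1\le j<n$. Fix a class $\mathcal C$. For $y\in\{0,1\}$, let $p_i^*(y)=P_{\theta^*}(Y_i=y)$ and $u_i(y)=\sup_{\theta\in\mathcal C}P_\theta(Y_i=y)$. Each $\sigma(\theta_i)$ varies by at most $1/n$ over $\mathcal C$, so $u_i(0)+u_i(1)\le1+1/n$. Put $b_i=u_i(1)-p_i^*(1)$. Because $u_i(1),p_i^*(1)\le1$,
$$\sum_y\sqrt{u_i(y)p_i^*(y)}\le1+\frac1{2n}-\frac12\sum_y\Big(\sqrt{u_i(y)}-\sqrt{p_i^*(y)}\Big)^2\le\exp\Big(\frac1{2n}-\frac{b_i^2}8\Big).$$
By independence, $\E^*\sup_{\mathcal C}e^{\ell/2}\le\exp(1/2-\|b\|^2/8)$. On $\mathcal C$ we also have $d(\theta)^2\le2\|b\|^2+1$. Consequently,
$$\E^*\sup_{\theta\in\mathcal C}\exp\Big(\frac{\ell(\theta)}2+\frac{d(\theta)^2}{16}\Big)\le e.$$
The set $\Theta_0=\{0\}$ forms a single class. Summing over the classes with \eqref{eq:count} gives $\E^*e^{R/2}\le e\sum_{k\ge0}e^{(C-C_1/2)L_0k}$, which is bounded by an absolute constant once $C_1$ is large.
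\end{proof}

\end{document}
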